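\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,titlesec}
\titleformat*{\section}{\large\bfseries}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\mc}{\mathcal}
\newcommand{\X}{\mathbf X}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\up}{p^{\uparrow}}
\newcommand{\down}{p^{\downarrow}}
\newcommand{\id}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title{The leftmost interval of ordered Chinese Restaurant Process diffusions:\\
arbitrary initial distributions and the Markov property}
\author{Claude}
\date{Autonomous unpublished manuscript}
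\maketitle

\begin{abstract}
Rivera-Lopez and Rizzolo proved that the length of the leftmost interval of the stationary $(\alpha,0)$ ordered Poisson--Dirichlet diffusion is a Feller process. We study this length for every initial distribution, in a family of diffusions that covers the whole range $0\le\alpha<1$, $\theta>-\alpha$. We determine exactly which initial distributions make it a Markov process, and we find its transition function and, for $\alpha>0$, its generator. The necessity of our condition comes from a rigidity result: the law of the leftmost length after any given time determines the initial distribution of the entire diffusion. We also show that the leftmost length always has c\`adl\`ag paths and is the scaling limit of the leftmost column of the up-down chains, whether or not it is Markov.
\end{abstract}

\section{Introduction}

Petrov's diffusions \cite{Petrov}, which add a second parameter to the infinitely-many-neutral-alleles model \cite{EK81}, describe an evolving ranked list of frequencies. Their ordered versions take values in the space $\U$ of open subsets of $(0,1)$, which is compact for the Hausdorff distance between complements in $[0,1]$. Rivera-Lopez and Rizzolo \cite{RR1} obtained such diffusions $\X^{(\alpha,\theta)}$, $\theta\ge0$, as limits of up-down chains. In \cite{RR2} they studied the length of the leftmost interval,
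\[
\xi(u)=\inf\{s>0: s\notin u\},\qquad u\in\U,
\]
which is a discontinuous function of $u$. Their main theorem states that when $\X^{(\alpha,0)}$ starts from its Poisson--Dirichlet stationary law, $\xi(\X^{(\alpha,0)})$ has the finite-dimensional distributions of an explicit Feller process. Here we replace stationarity by a necessary and sufficient condition, and we remove the restriction to $\theta=0$.

Throughout, we fix $0\le\alpha<1$ and $\theta>-\alpha$, and put $\gamma=\alpha+\theta>0$. We work with a Feller diffusion $\X$ on $\U$, defined in Theorem \ref{thm:conv} as the limit of up-down chains that never open a table at the far left. When $\theta=0$ it is $\X^{(\alpha,0)}$. When $\alpha=0$ it is the mirror image of $\X^{(0,\theta)}$, and $\xi$ is the frequency of the oldest allele. For $\alpha,\theta>0$ it orders its intervals differently from $\X^{(\alpha,\theta)}$, which has no leftmost interval in stationarity.

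For $x\in[0,1)$ and $v\in\U$, let $x\star v=(0,x)\cup(x+(1-x)v)$, and let $1\star v=(0,1)$. This is jointly continuous in $(x,v)$. Let $\pi'$ be the law of the $(\alpha,\gamma)$ regenerative interval partition of \cite{GP}, which we recall in Section \ref{sec:chains}. For $\theta=0$ it is the law of the complement of the zero set of a Bessel bridge of dimension $2-2\alpha$. Define a kernel from $[0,1]$ to $\U$ by
\[
\Lambda(x,\cdot)=\text{the law of }x\star V,\qquad V\sim\pi'.
\]
Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $\X$ have an arbitrary initial distribution $\rho$, and let $F(t)=\xi(\X(t))$.
\begin{enumerate}[label=(\roman*)]
\item Almost surely, $F$ is c\`adl\`ag and $F(t-)=0$ at each of its discontinuities.
\item For every $s\ge0$, the law of $(F(t))_{t\ge s}$ determines $\rho$.
\item The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\rho=\mu\Lambda$ for some distribution $\mu$ on $[0,1]$;
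\item $F$ is a time-homogeneous Markov process with the transition function $Q_t$ in \eqref{eq:Q};
\item for some $s\ge0$, $(F(t))_{t\ge s}$ is a Markov process, possibly time-inhomogeneous.
\end{enumerate}
\item If $\alpha>0$, then $Q_t$ is a Feller semigroup on $C[0,1]$. Its generator is
\[
\mc Lf(x)=x(1-x)f''(x)-(\alpha+\theta x)f'(x),\qquad x\in(0,1),
\]
on the domain $\mc D$ of all $f\in C[0,1]$ such that
\begin{enumerate}[label=(D\arabic*)]
\item $f\in C^2(0,1)$ and $\mc Lf$ has a continuous extension to $[0,1]$,
\item $\int_0^1(f(x)-f(0))\,x^{-\alpha-1}(1-x)^{\gamma-1}(\alpha+\theta x)\,dx=0$, and
\item $(1-x)^{\gamma}f'(x)\to0$ as $x\to1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Theorem 1.1 of \cite{RR2} is the implication (a)$\Rightarrow$(b), together with (iv), in the case $\theta=0$ and $\mu=\mathrm{Beta}(1-\alpha,\alpha)$. By (iii), the only deterministic initial state from which $F$ is Markov is the single interval $(0,1)$. From any other state, $F$ does not become Markov after any fixed amount of time.

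We now describe the chains behind $\X$.

\begin{defn}
Let $\C_n$ be the set of \emph{compositions} of $n$, that is, finite sequences $\sigma=(\sigma_1,\dots,\sigma_\ell)$ of positive integers with sum $n$. In particular, $\C_0=\{\varnothing\}$. For $n\ge1$ and $\sigma\in\C_n$, let $\iota(\sigma)\in\U$ be obtained from $(0,1)$ by deleting the points $(\sigma_1+\dots+\sigma_k)/n$.
\end{defn}

We regard $\sigma\in\C_n$ as a row of tables, with $\sigma_k$ customers at table $k$. The up-step $\up$ seats one more customer, who chooses among the following options with probabilities proportional to their weights:
\begin{itemize}
\item join table $k$, with weight $\sigma_k-\alpha$;
\item open a table in a given gap between two neighboring tables, with weight $\alpha$;
\item open a table at the right end, with weight $\gamma$.
\end{itemize}
The total weight is $n+\theta$. This is the seating rule of Shi and Winkel \cite{SW} with end weights $(0,\gamma)$. The down-step $\down$ removes a uniformly chosen customer and discards any table left empty. Let $\X_n$ be the chain on $\C_n$ with kernel $T_n=\up\down$, and let $Y_n$ be its first part, the \emph{leftmost column}.

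\begin{theorem}\label{thm:conv}
There is a Feller process $\X$ on $\U$ with continuous paths such that $\iota(\X_n(0))\Rightarrow\X(0)$ implies $\iota(\X_n(\floor{n^2\,\cdot}))\Rightarrow\X$. If in addition $n^{-1}Y_n(0)\Rightarrow\xi(\X(0))$, then
\[
\Big(\iota(\X_n(\floor{n^2t})),\ n^{-1}Y_n(\floor{n^2t})\Big)_{t\ge0}\Longrightarrow\big(\X(t),\ \xi(\X(t))\big)_{t\ge0}
\]
in the Skorokhod space $D([0,\infty),\U\times[0,1])$.
\end{theorem}

Both hypotheses at time $0$ are necessary for the joint convergence. Unlike \cite[Theorem 1.2]{RR2}, this result does not require $Y_n$ to be Markov.

The proofs rest on a series for the semigroup of $\X$, whose ingredients are as follows. Drop $m$ independent uniform points into $(0,1)$, and group together those in the same component of $u\in\U$; a point outside $u$ forms its own group. Let $P_m(u,\cdot)$ be the law on $\C_m$ of the group sizes, read from left to right. For $\sigma\in\C_m$, let $\Pi_m(\sigma,\cdot)$ be the limiting law on $\U$ of the composition grown from $\sigma$ by up-steps (Proposition \ref{prop:growth}). Put
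\[
\lambda_1=0,\qquad\lambda_m=m(m-1+\theta),\quad m\ge2,
\]
and let $d_m(t)=\prob(M(t)=m)$, where $M$ is the pure death process with these rates, started from infinity. Finally, let $b_{i,m}(x)=\binom mix^i(1-x)^{m-i}$, and for $1\le i\le m$ define
\begin{gather*}
\nu_m(i)=\binom mi\frac{(m-i)\alpha+i\gamma}{m}\,\frac{(1-\alpha)_{i-1}}{(m-i+\gamma)_i},\\
K_m(x,i)=b_{i,m}(x)+\nu_m(i)\,b_{0,m}(x),\qquad B_m(i,\cdot)=\mathrm{Beta}(i-\alpha,\,m-i+\gamma).
\end{gather*}

\begin{theorem}\label{thm:inter}
For $t>0$, the semigroup of $\X$ is
\begin{equation}\label{eq:T}
\T_t=\sum_{m\ge1}d_m(t)P_m\Pi_m.
\end{equation}
It satisfies the intertwining relation $\Lambda\T_t=Q_t\Lambda$, where
\begin{equation}\label{eq:Q}
Q_t=\sum_{m\ge1}d_m(t)K_mB_m.
\end{equation}
For any initial distribution, the total variation distance between the law of $\X(t)$ and $\mu_t\Lambda$ is at most $Ce^{-3(2+\theta)t}$. Here $\mu_t$ is the law of $\xi(\X(t))$, and $C$ depends only on $\theta$.
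\end{theorem}

The closest earlier work is \cite{RR2}. In the case $\theta=0$, the kernel $K_m$, the discrete version $\Lambda_m$ of $\Lambda$, and the polynomial core of Section \ref{sec:gen} all come from that paper. Rizzolo and Soto-Santarriaga \cite{RS} recently treated its $\alpha=0$ analogue. They prove a Markov property for the oldest allele in a Moran model and obtain a scaling limit, which is not Feller. To our knowledge, part (ii) of Theorem \ref{thm:main}, the necessity in part (iii), and the convergence of the leftmost column from arbitrary initial states are new for all parameters, including these two cases.

Since \cite{RR2} appeared, $\X^{(\alpha,\theta)}$ has been identified, up to a linear time change, with a process built from marked L\'evy processes \cite{FRSW}. Our results therefore apply to the $(\alpha,0)$ evolution of \cite{FPRW}. Markovian mass projections of related processes appear in \cite{FPRW18}. F\'eray and Rivera-Lopez \cite{FR} have derived scaling limits and ergodicity for general up-down chains from a commutation relation. Our construction of $\X$ follows their approach and that of Fulman \cite{Fulman}; we include it because we need \eqref{eq:T}. Death process mixtures like \eqref{eq:T} are known for Fleming--Viot processes \cite{EG} and for Petrov's diffusions \cite{GRSZ}.

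The plan is as follows. Section \ref{sec:chains} collects algebraic facts about the chains, and Section \ref{sec:trans} constructs $\X$. Section \ref{sec:left} establishes the intertwining, and Section \ref{sec:gen} identifies the generator. In Section \ref{sec:rec} we recover the initial distribution from the leftmost interval. Section \ref{sec:paths} deals with sample paths. The three theorems are proved in Section \ref{sec:proofs}.

Kernels are multiplied like matrices, acting on functions to their right and on measures to their left. Thus $\rho g=\int g\,d\rho$. The identity is $\id$, and $\T_0$ and $Q_0$ are identities. We write $\|\cdot\|$ for the supremum norm, $[n]=\{1,\dots,n\}$, and $(x)_k=x(x+1)\cdots(x+k-1)$. The composition with first part $i$ followed by the parts of $\tau$ is $(i,\tau)$. For a function $f$ on $[0,1]$, we write $\hat f=f\circ\xi$.

\section{The Up-Down Chains}\label{sec:chains}

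The tables to the right of the first one grow by a rule that also gives weight $\alpha$ to the left end. To treat both rules at once, in this section only we give the left end a weight $a\in\{0,\alpha\}$. The total weight is then $n+\theta+a$, and we take $\lambda_1=0$ and $\lambda_n=n(n-1+\theta+a)$ for $n\ge2$. This sequence is strictly increasing, and $\sum_{n\ge2}\lambda_n^{-1}<\infty$.

For $1\le i\le n$, let $U_{i,n}$ be the product of up-steps from $\C_i$ to $\C_n$, and let $D_{n,i}$ be the product of down-steps from $\C_n$ to $\C_i$. Put $A_n=\lambda_{n+1}(T_n-\id)$, and note that $A_1=0$.

\begin{prop}\label{prop:comm}
For $n\ge2$, we have $A_n=\lambda_n(\down\up-\id)$. Consequently, for $1\le i\le n$,
\begin{equation}\label{eq:comm}
U_{i,n}A_n=A_iU_{i,n}\qquad\text{and}\qquad A_nD_{n,i}=D_{n,i}A_i.
\end{equation}
\end{prop}

\begin{proof}
Fix $\sigma\in\C_n$, and give each departure weight $1$. Then $\lambda_{n+1}\up\down$ counts, with weights, an arrival followed by a departure, and $\lambda_n\down\up$ counts a departure followed by an arrival. In the first count, the cases in which the newcomer leaves have total weight $n+\theta+a$ and return $\sigma$.

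Now fix one of the $n$ original customers as the one who leaves. If this customer shares a table, the seating options before and after the departure give the same compositions. Their weights also agree, except that this table weighs $1$ more beforehand, and choosing it returns $\sigma$. If the customer sits alone, then, since $n\ge2$, one of the two adjacent gaps has weight $\alpha$. Call the weight of the other $c$, counting the ends as gaps. The table and its two gaps weigh $c+1$ in total, and the departure merges them into one gap of weight $c$. All these options return $\sigma$, and the other options are unaffected. Therefore
\[
\lambda_{n+1}\up\down=\lambda_n\down\up+(2n+\theta+a)\id.
\]
As $\lambda_{n+1}-\lambda_n=2n+\theta+a$, this is the first claim. For $n\ge1$ we now have $A_n=\lambda_{n+1}(\up\down-\id)$ and $A_{n+1}=\lambda_{n+1}(\down\up-\id)$. Hence $\up A_{n+1}=A_n\up$ and $A_{n+1}\down=\down A_n$, and iterating gives \eqref{eq:comm}.
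\end{proof}

Let $M_n$ be the chain on $[n]$ that starts at $n$, moves from $i$ to $i-1$ with probability $\lambda_i/\lambda_{n+1}$, and otherwise stays put.

\begin{prop}\label{prop:powers}
Every eigenvalue of $A_n$ belongs to $\{-\lambda_1,\dots,-\lambda_n\}$, and
\[
T_n^k=\sum_{i=1}^n\prob(M_n(k)=i)\,D_{n,i}U_{i,n},\qquad k\ge0.
\]
\end{prop}

\begin{proof}
Let $R_i=D_{n,i}U_{i,n}$, so that $R_n=\id$. By Proposition \ref{prop:comm}, $R_iA_n=D_{n,i}A_iU_{i,n}$. This equals $\lambda_i(R_{i-1}-R_i)$ for $i\ge2$, and $0$ for $i=1$. The formula follows by induction on $k$. The same relations give $(A_n+\lambda_n\id)\cdots(A_n+\lambda_1\id)=0$.
\end{proof}

Let $\mc F_n$ be the span of the functions $P_n(\cdot,\sigma)$, $\sigma\in\C_n$, with $P_0(\cdot,\varnothing)=1$. These spaces increase with $n$, because $P_{n+1}\down=P_n$. We use two known facts: every function in $\mc F_n$ is continuous, and $\bigcup_n\mc F_n$ is dense in $C(\U)$. See \cite[Proposition 10]{Gnedin} and \cite{RR1}, where $P_n(\cdot,\sigma)$ is a constant multiple of the function $m^o_\sigma$. Comparing sampling with and without replacement gives
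\begin{equation}\label{eq:sample}
\|(P_j\phi)\circ\iota-D_{n,j}\phi\|\le j^2\|\phi\|/n\quad\text{on }\C_n,\qquad\phi\colon\C_j\to\mathbb R,\quad j\le n.
\end{equation}

\begin{prop}\label{prop:growth}
For $m\ge1$ and $\sigma\in\C_m$, the laws $U_{m,N}(\sigma,\cdot)\circ\iota^{-1}$ converge weakly as $N\to\infty$ to a law $\Pi_m(\sigma,\cdot)$. The matrix $\Pi_mP_m$ is invertible. Moreover, $U_{1,m}\Pi_m=\Pi_1$ and $\Pi_1P_m=U_{1,m}$.
\end{prop}

\begin{proof}
For $N>\max(m,j)$, \eqref{eq:comm} gives
\[
U_{m,N}D_{N,j}=U_{m,N-1}T_{N-1}D_{N-1,j}=U_{m,N-1}D_{N-1,j}(\id+\lambda_N^{-1}A_j).
\]
Since $\sum\lambda_N^{-1}<\infty$, these matrices converge as $N\to\infty$. Weak convergence follows from \eqref{eq:sample}, the density of $\bigcup_j\mc F_j$, and compactness. Taking $j=m$ gives
\[
\Pi_mP_m=\prod_{N>m}(\id+\lambda_N^{-1}A_m).
\]
By Proposition \ref{prop:powers}, each eigenvalue of this matrix has the form $\prod_{N>m}(1-\lambda_i/\lambda_N)$ with $i\le m$, and so is positive. The identity $U_{1,m}\Pi_m=\Pi_1$ holds by construction. Multiplying it by $P_m$ and using $U_{1,m}A_m=A_1U_{1,m}=0$ gives the last claim.
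\end{proof}

From now on, unprimed symbols refer to $a=0$ and primed symbols refer to $a=\alpha$. We put $\pi'=\Pi'_1((1),\cdot)$ and $\pi'_n=U'_{1,n}((1),\cdot)$. With the conventions $\pi'_0=\delta_\varnothing$ and $\Pi'_0(\varnothing,\cdot)=\pi'$, we have
\begin{equation}\label{eq:pi}
\pi'P_n=\pi'_n,\qquad\pi'_n\Pi'_n=\pi',\qquad n\ge0.
\end{equation}
The primed rule is the $(\alpha,\gamma)$ ordered Chinese Restaurant Process of Pitman and Winkel. By \cite[Proposition 6]{PW}, it is regenerative with decrement matrix $\nu_n(i)$, meaning that
\begin{equation}\label{eq:regen}
\pi'_n(i,\tau)=\nu_n(i)\,\pi'_{n-i}(\tau),\qquad i\in[n],\ \tau\in\C_{n-i}.
\end{equation}

\section{The Transition Function}\label{sec:trans}

In this section we construct $\X$, taking \eqref{eq:T} as the definition of $\T_t$.

Let $e_2,e_3,\dots$ be independent standard exponential variables. Put $S_m=\sum_{j>m}e_j/\lambda_j$ and $M(t)=\min\{m\ge1:S_m\le t\}$. Since $S_m\downarrow0$, we have $\sum_md_m(t)=1$ for $t>0$, so $\T_t$ is a Markov kernel. For bounded Borel $g$, the series for $\T_tg$ converges uniformly and has continuous terms. Hence
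\begin{equation}\label{eq:strong}
\T_tg\in C(\U)\quad\text{for all bounded Borel $g$ and all }t>0.
\end{equation}
Conditioning on $S_m$ and on $S_{m+1}$, respectively, gives
\begin{equation}\label{eq:death}
d_m(t)\ge\prob(S_m\le t)\,e^{-\lambda_mt},\qquad\prob(M(t)>m)\le C_me^{-\lambda_{m+1}t},
\end{equation}
where $C_m=\E e^{\lambda_{m+1}S_{m+1}}=\prod_{j>m+1}(1-\lambda_{m+1}/\lambda_j)^{-1}<\infty$. These bounds let us separate the terms of \eqref{eq:T}.

\begin{prop}\label{prop:sep}
Let $\Delta$ be a finite signed measure on $\U$, and let $g$ be bounded and Borel. If $\Delta\T_tg=0$ for all large $t$, then $\Delta P_m\Pi_mg=0$ for all $m\ge1$, and so $\Delta\T_tg=0$ for all $t>0$.
\end{prop}

\begin{proof}
The sequence $c_m=\Delta P_m\Pi_mg$ is bounded. If $m$ were the least index with $c_m\ne0$, then $|c_m|d_m(t)\le\sup_j|c_j|\,\prob(M(t)>m)$ for all large $t$. This contradicts \eqref{eq:death}, because $\lambda_m<\lambda_{m+1}$.
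\end{proof}

\begin{prop}\label{prop:limit}
Let $\rho_n$ be laws on $\C_n$ such that $\rho_n\circ\iota^{-1}\to\rho$ weakly. Let $g$ be a bounded Borel function on $\U$ such that $U_{i,n}(g\circ\iota)\to\Pi_ig$ for every $i$. Then
\[
\rho_nT_n^{\floor{n^2t}}(g\circ\iota)\longrightarrow\rho\T_tg,\qquad t>0.
\]
In particular, this holds for every $g\in C(\U)$.
\end{prop}

\begin{proof}
The time at which $M_n$ reaches $i$ is a sum of independent geometric variables with means $\lambda_{n+1}/\lambda_j$, $i<j\le n$. After division by $n^2$, the $j$th variable converges in law to $e_j/\lambda_j$, and those with $j>J$ have total mean $O(\sum_{j>J}\lambda_j^{-1})$ uniformly in $n$. So the rescaled hitting time converges in law to $S_i$, which has no atoms. It follows that $\prob(M_n(\floor{n^2t})=i)\to d_i(t)$ for each $i$. By Scheff\'e's lemma, this convergence holds in $\ell^1$. Also $\rho_nD_{n,i}\to\rho P_i$, by \eqref{eq:sample}. Now apply Proposition \ref{prop:powers}.
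\end{proof}

\begin{prop}\label{prop:feller}
The kernels $\T_t$ form a Feller semigroup, and
\begin{equation}\label{eq:TP}
\T_tP_j=P_je^{tA_j},\qquad j\ge1,\ t\ge0.
\end{equation}
The associated process $\X$ has continuous paths, and $\iota(\X_n(0))\Rightarrow\X(0)$ implies $\iota(\X_n(\floor{n^2\,\cdot}))\Rightarrow\X$ in $D([0,\infty),\U)$.
\end{prop}

\begin{proof}
By \eqref{eq:comm}, $T_n^kD_{n,j}=D_{n,j}(\id+\lambda_{n+1}^{-1}A_j)^k$. Together with \eqref{eq:sample}, this gives
\begin{equation}\label{eq:unif}
\big\|T_n^{\floor{n^2t}}\big((P_j\phi)\circ\iota\big)-(P_je^{tA_j}\phi)\circ\iota\big\|\longrightarrow0,\qquad\phi\colon\C_j\to\mathbb R.
\end{equation}
Every $u\in\U$ is a limit of sets $\iota(\sigma^n)$ with $\sigma^n\in\C_n$: round the points of its complement down to multiples of $1/n$. Evaluating \eqref{eq:unif} at $\sigma^n$ and using Proposition \ref{prop:limit} proves \eqref{eq:TP}. The semigroup property and strong continuity therefore hold on $\bigcup_j\mc F_j$, and they extend to $C(\U)$ by density.

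In the same way, \eqref{eq:unif} extends to $\|T_n^{\floor{n^2t}}(g\circ\iota)-(\T_tg)\circ\iota\|\to0$ for all $g\in C(\U)$. This gives the convergence of processes by \cite[Chapter 4, Theorem 2.12]{EK}. The jumps of $\iota(\X_n)$ have size at most $2/n$, and by rounding, every initial law arises as a limit. So $\X$ is continuous, by \cite[Chapter 3, Theorem 10.2]{EK}.
\end{proof}

\section{The Leftmost Interval}\label{sec:left}

We begin with two properties of $\xi$. The second was noted in \cite{RR2}. Let $\phi_n(\sigma)=\sigma_1/n$ on $\C_n$, and let $\xi_n=P_n\phi_n\in C(\U)$.

\begin{prop}\label{prop:xi}
The functions $\xi_n$ decrease pointwise to $\xi$. If $u_k\to u$ in $\U$, then every limit point of $\xi(u_k)$ lies in $\{0,\xi(u)\}$.
\end{prop}

\begin{proof}
By exchangeability, $\xi_n(u)$ is the probability that the first of $n$ uniform points belongs to the leftmost group. These events decrease with $n$. They all occur if the first point lies in $(0,\xi(u))$. If it lies at $y>\xi(u)$, there is some $s\in(0,y)\setminus u$, and almost surely a later point falls in $(0,s)$. This proves the first claim.

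The complement of $u_k$ contains $\xi(u_k)$ and avoids $(0,\xi(u_k))$. If $\xi(u_k)\to c>0$ along a subsequence, then the complement of $u$ contains $c$ and avoids $(0,c)$, so $\xi(u)=c$.
\end{proof}

\begin{prop}\label{prop:polya}
Let $j\in[m]$ and $\tau\in\C_{m-j}$. Then $\Pi_m((j,\tau),\cdot)$ is the law of $W\star V$, where $W\sim B_m(j,\cdot)$ and $V\sim\Pi'_{m-j}(\tau,\cdot)$ are independent. Moreover, $U_{m,N}(\xi\circ\iota)\to\Pi_m\xi$ as $N\to\infty$.
\end{prop}

\begin{proof}
Under up-steps, the first table remains first. When it seats $k$ of $N$ customers, it has weight $k-\alpha$, and the other options together have weight $N-k+\gamma$. A customer who does not join it is seated among the other tables by the primed rule. So the composition of size $N$ can be written as $(Z_N,\tau^{N-Z_N})$, where $Z$ is a P\'olya urn with initial weights $(j-\alpha,m-j+\gamma)$, and $(\tau^k)_{k\ge m-j}$ is an independent primed growth process started from $\tau$.

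Almost surely, $Z_N/N$ converges to a variable $W\sim B_m(j,\cdot)$. In particular, $N-Z_N\to\infty$. The image of the composition under $\iota$ is $(Z_N/N)\star\iota(\tau^{N-Z_N})$, so the first claim follows by conditioning on $Z$. The second is the statement that $\E Z_N/N\to\E W=\E\,\xi(W\star V)$.
\end{proof}

Let $\kappa_m$ denote the law of the first part under $\rho P_m$. By Proposition \ref{prop:polya}, when $\X(0)\sim\rho$ and $t>0$, the law of $\xi(\X(t))$ is
\begin{equation}\label{eq:mut}
\mu_t=\sum_{m\ge1}d_m(t)\,\kappa_mB_m.
\end{equation}
Being mixtures of beta distributions, $\mu_t$ and each $Q_t(x,\cdot)$ are equivalent to Lebesgue measure on $[0,1]$.

Define a kernel from $[n]$ to $\C_n$ by $\Lambda_n(i,(i,\tau))=\pi'_{n-i}(\tau)$.

\begin{prop}\label{prop:inter}
For $n\ge1$, we have $\Lambda P_n=K_n\Lambda_n$ and $\Lambda_n\Pi_n=B_n\Lambda$. Consequently, $\Lambda\T_t=Q_t\Lambda$.
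\end{prop}

\begin{proof}
Counting the sample points that fall in $(0,x)$ gives
\begin{equation}\label{eq:split}
P_n(x\star v,(i,\tau))=b_{i,n}(x)P_{n-i}(v,\tau)+(1-x)^nP_n(v,(i,\tau)).
\end{equation}
Integrate against $\pi'(dv)$. By \eqref{eq:pi} and \eqref{eq:regen}, the result is $K_n(x,i)\pi'_{n-i}(\tau)$, which is the first identity. The second follows from Proposition \ref{prop:polya} and \eqref{eq:pi}. Thus $\Lambda P_n\Pi_n=K_nB_n\Lambda$, and we sum over $n$ with weights $d_n(t)$.
\end{proof}

To describe the behavior at $0$, put $w(x)=x^{-\alpha}(1-x)^\gamma$, and define a measure on $(0,1)$ by
\[
\nu(dx)=-w'(x)\,dx=x^{-\alpha-1}(1-x)^{\gamma-1}(\alpha+\theta x)\,dx.
\]
Writing $\alpha+\theta x=\alpha(1-x)+\gamma x$, we find for $i\in[n]$ that
\[
\int b_{i,n}\,d\nu=\binom ni\frac{\Gamma(i-\alpha)\Gamma(n-i+\gamma)}{\Gamma(n+1+\theta)}\big((n-i)\alpha+i\gamma\big).
\]
As a function of $i$, this is proportional to the probability vector $\nu_n$. Hence
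\begin{equation}\label{eq:nu}
\nu_n(i)=\frac{\int b_{i,n}\,d\nu}{\int(1-b_{0,n})\,d\nu}.
\end{equation}

\begin{prop}\label{prop:markov}
The kernels $Q_t$ form a semigroup. If $\X(0)\sim\mu\Lambda$, then $\xi(\X)$ is a Markov process with transition function $Q_t$.
\end{prop}

\begin{proof}
Let $I=[0,1]$ if $\alpha>0$, and $I=(0,1]$ if $\alpha=0$. We claim that $\Lambda(x,\{\xi=x\})=1$ for $x\in I$. This is clear for $x>0$. If $\alpha>0$, then $\nu$ is infinite, and Proposition \ref{prop:xi} and \eqref{eq:nu} give
\[
\pi'\xi\le\pi'\xi_n=\sum_{i=1}^n\frac in\,\nu_n(i)=\frac{\int x\,\nu(dx)}{\int(1-b_{0,n})\,d\nu}\longrightarrow0,
\]
which covers $x=0$. If $\alpha=0$, the primed and unprimed rules agree, so $\Lambda(0,\cdot)=\Pi_1((1),\cdot)=B_1(1,\cdot)\Lambda$. In either case, we may assume that $\mu$ is carried by $I$.

The rest is the argument of Rogers and Pitman \cite{RP}. For bounded Borel $f$ and $g$, we have $\Lambda(\hat fg)=f\,\Lambda g$ on $I$. For $t>0$, each $Q_t(x,\cdot)$ is carried by $I$, so $Q_tf=Q_t\Lambda\hat f=\Lambda\T_t\hat f$. Hence $Q_sQ_tf=\Lambda\T_{s+t}\hat f=Q_{s+t}f$. Moving $\Lambda$ to the right one factor at a time, we get
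\[
\mu\Lambda\big[\hat f_0\,\T_{t_1}(\hat f_1\cdots\T_{t_k}\hat f_k)\big]=\mu\big[f_0\,Q_{t_1}(f_1\cdots Q_{t_k}f_k)\big].
\]
This identifies the finite-dimensional distributions of $\xi(\X)$.
\end{proof}

\section{The Generator}\label{sec:gen}

In this section, we assume $\alpha>0$. We first compute the generator of $Q_t$ on a core of polynomials, and then find its full domain.

For $f\in C^2(0,1)$, write
\begin{equation}\label{eq:B}
\mc Bf=x(1-x)f''-(\alpha+\theta x)f'=\frac{x(1-x)}{w}\,(wf')'.
\end{equation}
For $f\in C[0,1]$ with a bounded continuous derivative on $(0,1)$, put
\[
\eta(f)=\int(f-f(0))\,d\nu=\int_0^1f'w\,dx,
\]
where the second form comes from integration by parts. Let $\mc H$ be the space of polynomials $f$ with $\eta(f)=0$, and let $\mc H_n$ consist of those of degree at most $n$.

\begin{prop}\label{prop:core}
The semigroup $Q_t$ is Feller on $C[0,1]$. Its generator $G$ has $\mc H$ as a core and agrees with $\mc B$ on $\mc H$.
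\end{prop}

\begin{proof}
If $f=\sum_{i=0}^nc_ib_{i,n}$, then $\eta(f)=\sum_{i=1}^n(c_i-c_0)\int b_{i,n}\,d\nu$. By \eqref{eq:nu},
\begin{equation}\label{eq:Hn}
f\in\mc H_n\quad\Longleftrightarrow\quad c_0=\sum_{i=1}^n\nu_n(i)c_i.
\end{equation}
In other words, $\mc H_n$ is the range of $K_n$. Since $\nu$ is infinite, $\eta(b_{0,n})\to-\infty$. Any polynomial $f$ is therefore the uniform limit of the elements $f-\eta(f)b_{0,n}/\eta(b_{0,n})$ of $\mc H$, so $\mc H$ is dense. For polynomials $f$, differentiation gives
\[
(\mc Bf)'w=\big(x(1-x)wf''\big)'-\theta f'w.
\]
Integrating, we get $\eta(\mc Bf)=-\theta\eta(f)$, so $\mc B\mc H\subset\mc H$.

Let $n\ge2$ and $f=\sum_ic_ib_{i,n}\in\mc H_n$. Define $\phi(\sigma)=c_{\sigma_1}$ on $\C_n$. Then $f=K_n\Lambda_n\phi=\Lambda P_n\phi$, so Proposition \ref{prop:inter} and \eqref{eq:TP} give
\[
Q_tf=\Lambda P_ne^{tA_n}\phi=K_n\Lambda_ne^{tA_n}\phi\in\mc H_n.
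\]
Thus $\mc H$ is a dense invariant subspace on which $t\mapsto Q_tf$ is differentiable in norm. It follows that $Q_t$ is Feller and that $\mc H$ is a core \cite[Chapter 1, Proposition 3.3]{EK}.

For $\sigma\in\C_{n-1}$, the seating rule gives
\begin{equation}\label{eq:chi}
\lambda_n\up\phi(\sigma)=\chi(\sigma_1),\qquad\text{where }\chi(i)=n\big[(i-\alpha)c_{i+1}+(n-1-i+\gamma)c_i\big].
\end{equation}
Differentiating $Q_tf$ at $t=0$ and using Proposition \ref{prop:comm}, we obtain
\[
Gf+\lambda_nf=\lambda_n\Lambda P_{n-1}\up\phi=K_{n-1}\chi.
\]
On the other hand, direct differentiation shows that
\[
\mc Bb_{i,n}+\lambda_nb_{i,n}=n(i-1-\alpha)\,b_{i-1,n-1}+n(n-1-i+\gamma)\,b_{i,n-1},\qquad0\le i\le n,
\]
where $b_{-1,n-1}=b_{n,n-1}=0$. So $Gf+\lambda_nf$ and $\mc Bf+\lambda_nf$ both lie in $\mc H_{n-1}$, and in both the coefficient of $b_{i,n-1}$ is $\chi(i)$ for $i\ge1$. By \eqref{eq:Hn}, they are equal.
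\end{proof}

\begin{prop}\label{prop:domain}
The generator $G$ is the operator $(\mc L,\mc D)$ of Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
For $g\in C[0,1]$, define
\[
\mc Jg(x)=-\frac1{w(x)}\int_x^1\frac{g(z)}{\alpha+\theta z}\,\nu(dz),\qquad x\in(0,1).
\]
Since $\nu((x,1))=w(x)$ and $\alpha+\theta z\ge\min(\alpha,\gamma)$, we have
\begin{equation}\label{eq:J}
|\mc Jg(x)|\le\frac{1}{\min(\alpha,\gamma)}\sup_{[x,1]}|g|.
\end{equation}
If $f$ satisfies (D1) and (D3), then integrating \eqref{eq:B} gives $f'=\mc J\mc Lf$. In particular $f'$ is bounded, and (D2) reads $\eta(f)=0$.

Let $f$ be in the domain of $G$. Choose $f_k\in\mc H$ with $f_k\to f$ and $\mc Bf_k\to Gf$ uniformly. By \eqref{eq:J}, $f_k'=\mc J\mc Bf_k$ converges uniformly on $(0,1)$ to $\mc JGf$. Hence $f'=\mc JGf$. This shows that $f\in C^2(0,1)$, that $\mc Bf=Gf$, and that $f'$ is bounded, which gives (D1) and (D3). Also $\eta(f)=\lim_k\int f_k'w\,dx=0$. So $\mc L$ extends $G$.

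Since $\id-G$ maps onto $C[0,1]$, it remains to show that $\id-\mc L$ is injective. Suppose that $f\in\mc D$ and $\mc Lf=f$, so that $f'=\mc Jf$. If $f(1)=0$, then \eqref{eq:J} and Gronwall's inequality give $f=0$. Otherwise, we may assume $f(1)>0$. On any interval $(x_0,1)$ where $f$ is positive, we have $f'<0$, and so $f\ge f(1)$. Thus $f$ never vanishes, and $f'<0$ on all of $(0,1)$. This contradicts $\eta(f)=0$.
\end{proof}

\section{Recovering the Initial Distribution}\label{sec:rec}

We return to $0\le\alpha<1$, and show that observing the leftmost interval distinguishes any two initial distributions. The idea is that a single observation detects the first part of a sample, while later observations detect the remaining parts.

Let $\mc W$ be the set of functions on $\U$ of the form
\[
\hat f_0\,\T_{t_1}(\hat f_1\cdots\T_{t_k}\hat f_k),
\]
where $k\ge0$, the $t_i$ are positive, and the $f_i$ are bounded and Borel. This set contains the constants. It is stable under each $\T_t$ and under multiplication by any bounded Borel $\hat f$.

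\begin{defn}
A finite signed measure $\Delta$ on $\U$ is \emph{silent} if $\Delta\T_th=0$ for all $t>0$ and $h\in\mc W$.
\end{defn}

\begin{prop}\label{prop:strip}
For $n\ge0$ and $h\in\mc F_n$, there are finitely many polynomials $q_r$ and functions $g_r\in\mc F_n$ such that
\[
(1-x)^nh(v)=\sum_rq_r(x)\,g_r(x\star v),\qquad x\in[0,1],\ v\in\U.
\]
\end{prop}

\begin{proof}
This is trivial for $n=0$. For $n\ge1$, rewrite \eqref{eq:split} as
\[
(1-x)^nP_n(v,(i,\tau))=P_n(x\star v,(i,\tau))-\binom nix^i\cdot(1-x)^{n-i}P_{n-i}(v,\tau).
\]
Since $i\ge1$, the claim follows by induction on $n$.
\end{proof}

\begin{prop}\label{prop:silent}
The only silent measure is $0$.
\end{prop}

\begin{proof}
We prove by induction on $m$ that \emph{every} silent measure vanishes on $\mc F_m$. This suffices, by density. The case $m=1$ holds because $\mc F_1$ consists of constants.

Let $m\ge2$, assume the claim for $m-1$, and let $\Delta$ be silent. By Proposition \ref{prop:sep}, the signed measure $\widetilde\Delta=\Delta P_m\Pi_m$ vanishes on $\mc W$. For any bounded Borel $f$, the measure $\hat f(u)\widetilde\Delta(du)$ is then silent, because $\hat f\,\T_th\in\mc W$ whenever $h\in\mc W$. Applying the induction hypothesis to this measure gives
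\begin{equation}\label{eq:ind}
\widetilde\Delta(\hat fg)=0\qquad\text{for all bounded Borel $f$ and all }g\in\mc F_{m-1}.
\end{equation}

For $j\in[m]$, define a signed measure on $\C_{m-j}$ by $\Delta_j(\tau)=(\Delta P_m)(j,\tau)$. By Proposition \ref{prop:polya}, $\widetilde\Delta$ is the image under $(x,v)\mapsto x\star v$ of
\[
\sum_{j=1}^mB_m(j,dx)\,(\Delta_j\Pi'_{m-j})(dv).
\]
Each term is carried by $\{x>0\}$, where $\xi(x\star v)=x$. Fix $h\in\mc F_{m-1}$, and take $q_r$ and $g_r$ from Proposition \ref{prop:strip} with $n=m-1$. Applying \eqref{eq:ind} to each pair $(fq_r,g_r)$ and summing over $r$, we get
\[
\sum_{j=1}^m\big(\Delta_j\Pi'_{m-j}h\big)\int f(x)(1-x)^{m-1}B_m(j,dx)=0.
\]
This holds for every bounded Borel $f$. The density of $B_m(j,\cdot)$ is a positive multiple of $x^{-\alpha-1}(1-x)^{\gamma-1}b_{j,m}(x)$, and the polynomials $b_{j,m}$ are linearly independent. Therefore $\Delta_j\Pi'_{m-j}h=0$ for each $j$.

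Since $\mc F_{m-j}\subset\mc F_{m-1}$, it follows that $\Delta_j\Pi'_{m-j}P_{m-j}=0$. The matrix $\Pi'_{m-j}P_{m-j}$ is invertible, by Proposition \ref{prop:growth} if $j<m$ and trivially if $j=m$. So $\Delta_j=0$ for all $j$, which means that $\Delta P_m=0$.
\end{proof}

\section{Sample Paths}\label{sec:paths}

In this section, we prove that $\xi(\X)$ itself is c\`adl\`ag, with no modification needed. We then give a deterministic criterion for the convergence of leftmost intervals.

\begin{prop}\label{prop:cadlag}
For any initial distribution, almost surely $F=\xi(\X)$ is c\`adl\`ag and satisfies $F(t-)\in\{0,F(t)\}$ for all $t>0$.
\end{prop}

\begin{proof}
Let $n\ge2$. By \eqref{eq:TP}, $\xi_n$ is in the domain of the generator $\mc A$ of $\X$, and $\mc A\xi_n=P_nA_n\phi_n$. For $\sigma\in\C_{n-1}$, the seating rule gives
\[
\lambda_n\up\phi_n(\sigma)=(n+\theta)\sigma_1-\alpha=(\lambda_n-\theta)\phi_{n-1}(\sigma)-\alpha.
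\]
By Propositions \ref{prop:comm} and \ref{prop:xi},
\[
\mc A\xi_n=\lambda_n(\xi_{n-1}-\xi_n)-(\alpha+\theta\xi_{n-1})\ge-c,\qquad\text{where }c=\max(\alpha,\gamma).
\]
For fixed $L>0$, Dynkin's formula shows that the processes
\[
1-\xi_n(\X(t\wedge L))+c\,(L-t)^+,\qquad t\ge0,
\]
are nonnegative continuous supermartingales in the augmented filtration of $\X$. They increase with $n$. By Meyer's theorem \cite[Chapter VI, Theorem 18]{DM}, the supremum of an increasing sequence of nonnegative right-continuous supermartingales almost surely has c\`adl\`ag paths. Since $\xi_n\downarrow\xi$, the process $F$ is almost surely c\`adl\`ag on $[0,L)$ for every integer $L$. The claim about $F(t-)$ follows from Proposition \ref{prop:xi} and the continuity of $\X$.
\end{proof}

\begin{prop}\label{prop:skor}
Let $u\colon[0,\infty)\to\U$ be continuous, and suppose that $z=\xi\circ u$ is c\`adl\`ag. Let $u_n$ be right-continuous step functions converging to $u$ locally uniformly, and put $z_n=\xi\circ u_n$. Suppose that the downward jumps of $z_n$ have size at most $\eps_n$, where $\eps_n\to0$, and that $z_n(q)\to z(q)$ for every rational $q\ge0$. Then $z_n\to z$ in $D([0,\infty),[0,1])$.
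\end{prop}

\begin{proof}
We make two observations, which also hold along subsequences.
\begin{enumerate}[label=(\Alph*)]
\item If $t_n\to t$, then every limit point of $z_n(t_n)$ lies in $\{0,z(t)\}$.
\item If $s_n\le t_n$ both tend to $t$ and $z_n(s_n)\to z(t)$, then $z_n(t_n)\to z(t)$.
\end{enumerate}
The first is Proposition \ref{prop:xi}. If the second failed, then by (A) we would have $z(t)>0$ and $z_n(t_n)\to0$ along a subsequence. Since the downward jumps are small, there would be times $r_n\in[s_n,t_n]$ with $z_n(r_n)\to z(t)/2$ along that subsequence. This contradicts (A).

Set $z(0-)=z(0)$. By \cite[Chapter 3, Proposition 6.5]{EK}, it suffices to check the following whenever $s_n\le t_n$ both tend to $t$:
\begin{itemize}
\item every limit point of $z_n(t_n)$ lies in $\{z(t-),z(t)\}$;
\item if $z_n(s_n)\to z(t)$, then $z_n(t_n)\to z(t)$;
\item if $z_n(t_n)\to z(t-)$, then $z_n(s_n)\to z(t-)$.
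\end{itemize}
If $z$ jumps at $t$, then $z(t-)=0<z(t)$ by Proposition \ref{prop:xi}, and all three follow from (A) and (B).

Suppose instead that $z$ is continuous at $t$, and let $t_n\to t$ be any sequence. We can choose rationals $q_n\to t$ such that $q_n\le t_n$ for large $n$ and $z_n(q_n)\to z(t)$. Indeed, take $q_n=0$ if $t=0$, and otherwise let $q_n$ approach $t$ from below slowly enough. By (B), $z_n(t_n)\to z(t)$. As the sequence was arbitrary, all three conditions hold.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:inter}]
The first two claims are Propositions \ref{prop:feller} and \ref{prop:inter}. For the third, \eqref{eq:mut} and Proposition \ref{prop:inter} give
\[
\rho\T_t-\mu_t\Lambda=\sum_{m\ge1}d_m(t)\,(\rho P_m-\kappa_m\Lambda_m)\Pi_m.
\]
A composition of $1$ or $2$ is determined by its first part, so the terms with $m\le2$ vanish. The total variation distance is therefore at most $\prob(M(t)>2)$. By \eqref{eq:death}, this is at most $C_2e^{-\lambda_3t}$, and $\lambda_3=3(2+\theta)$.
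\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
The first claim is Proposition \ref{prop:feller}. By Skorokhod's representation theorem and the continuity of $\X$, we may assume that $u_n=\iota(\X_n(\floor{n^2\,\cdot}))$ converges to $\X$ locally uniformly, almost surely. Let $z_n=\xi\circ u_n=n^{-1}Y_n(\floor{n^2\,\cdot})$ and $F=\xi(\X)$.

Fix $t\ge0$. We have $\E z_n(t)\to\E F(t)$. This holds by hypothesis when $t=0$, and by Propositions \ref{prop:limit} and \ref{prop:polya} with $g=\xi$ when $t>0$. By Proposition \ref{prop:xi}, $(z_n(t)-F(t))^+\to0$ almost surely. Hence
\[
\E|z_n(t)-F(t)|=2\,\E(z_n(t)-F(t))^+-\E(z_n(t)-F(t))\longrightarrow0.
\]
Every subsequence thus has a further subsequence along which, almost surely, $z_n(q)\to F(q)$ for all rational $q\ge0$.

No table is ever opened at the left end, so $Y_n$ decreases by at most $1$ in each step. By Propositions \ref{prop:cadlag} and \ref{prop:skor}, $z_n\to F$ almost surely in the Skorokhod topology along the further subsequence. Since $\X$ is continuous, the same time changes serve for $u_n$, so $(u_n,z_n)\to(\X,F)$ along it as well. The full sequence therefore converges in probability.
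\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is Proposition \ref{prop:cadlag}, and part (iv) follows from Propositions \ref{prop:core} and \ref{prop:domain}.

For (ii), suppose that $\rho$ and $\tilde\rho$ give $(F(t))_{t\ge s}$ the same law. Then $(\rho-\tilde\rho)\T_th=0$ for all $h\in\mc W$ and $t>s$. By Proposition \ref{prop:sep}, $\rho-\tilde\rho$ is silent, and by Proposition \ref{prop:silent} it is $0$.

In (iii), the implication (a)$\Rightarrow$(b) is Proposition \ref{prop:markov}, and (b)$\Rightarrow$(c) is trivial. Assume (c), and fix $t>r>s$. For $\eps\in(0,1)$, the event $\Omega_\eps=\{F(r)>1-\eps\}$ has positive probability, by \eqref{eq:mut}. Let $\rho^\eps$ be the conditional law of $\X(t)$ given $\Omega_\eps$. Choose a bounded Borel function $k_\eps\ge0$ such that
\[
k_\eps(F(t))=\prob(\Omega_\eps\mid F(t))/\prob(\Omega_\eps).
\]
By (c), every bounded functional $\Psi$ of $F(t+\cdot)$ satisfies $\E[\Psi\mid\Omega_\eps]=\E[k_\eps(F(t))\Psi]$. By the Markov property of $\X$, this says that $F$ has the same law under the two initial distributions $\rho^\eps$ and $\hat k_\eps(u)\,(\rho\T_t)(du)$. Part (ii) now gives
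\begin{equation}\label{eq:tilt}
\rho^\eps(du)=\hat k_\eps(u)\,(\rho\T_t)(du).
\end{equation}

Fix $g\in C(\U)$, and choose a bounded Borel function $\psi$ such that $\psi(F(t))=\E[g(\X(t))\mid F(t)]$. For bounded Borel $f$, put $h=\hat f\,(g-\hat\psi)$. By \eqref{eq:tilt} and the definition of $\psi$,
\[
\E\big[\T_{t-r}h(\X(r))\mid\Omega_\eps\big]=\rho^\eps h=0.
\]
On $\Omega_\eps$, the set $\X(r)$ is within distance $\eps$ of $(0,1)$. The function $\T_{t-r}h$ is continuous by \eqref{eq:strong}, so letting $\eps\to0$ shows that it vanishes at $(0,1)$. Since $\Lambda(1,\cdot)$ is the point mass at $(0,1)$, the intertwining relation yields
\[
0=\Lambda\T_{t-r}h(1)=\int f(x)\big(\Lambda g(x)-\psi(x)\big)\,Q_{t-r}(1,dx).
\]
Now $f$ is arbitrary, and both $Q_{t-r}(1,\cdot)$ and $\mu_t$ are equivalent to Lebesgue measure. So $\psi=\Lambda g$ almost everywhere for $\mu_t$, and therefore
\[
\rho\T_t\big(g-(\Lambda g)\circ\xi\big)=0.
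\]
This holds for all $t>s$, and hence for all $t>0$ by Proposition \ref{prop:sep}. As $g$ was arbitrary, $\rho\T_t=\mu_t\Lambda$ for all $t>0$.

Finally, choose $t_k\downarrow0$ such that $\mu_{t_k}$ converges weakly to a distribution $\mu$ on $[0,1]$. We have $\rho\T_{t_k}\to\rho$ weakly, and $\Lambda$ maps $C(\U)$ into $C[0,1]$. Hence $\rho=\mu\Lambda$, which is (a).
\end{proof}

\end{document}
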